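\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\e}{{\bf e}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{{\rm reg}}

\begin{document}
\title[Order of contact on nondegenerate hypersurfaces]
{A short proof of Kamimoto's theorem \\
on Newton polyhedra and order of contact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kamimoto proved that if a smooth real hypersurface in $\C^n$ has a
defining function which is nondegenerate with respect to its Newton
polyhedron, then its regular and singular types both equal the largest
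intercept of the polyhedron with the coordinate axes. We prove this
theorem, in full generality, by one substitution in Taylor's formula.
We also give short proofs of his criterion for the equality of the two
types and of his existence theorem for coordinates in which the
defining function is nondegenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a $C^\infty$ real hypersurface $M\subset\C^n$, a point
$p\in M$ and a local defining function $r$. All coordinates below are
holomorphic and centered at $p$. Write $\Gamma$ for the set of
nonconstant holomorphic germs $\gamma:(\C,0)\to(\C^n,0)$.
The {\it singular type} of D'Angelo \cite{Dan82} and the
{\it regular type} are
\[
\Delta_1(M,p)=\sup_{\gamma\in\Gamma}
\frac{\ord(r\circ\gamma)}{\ord\gamma},
\qquad
\Delta_1^{\reg}(M,p)=\sup_{\gamma\in\Gamma,\ \ord\gamma=1}
\ord(r\circ\gamma).
\]

By Catlin's theorems \cite{Cat83}, \cite{Cat87}, finiteness of the
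singular type characterizes local subellipticity of the
$\bar\partial$-Neumann problem on smoothly bounded pseudoconvex
domains. The regular type is easier to compute, but it can be smaller:
for $r=\re z_3+|z_1^3-z_2^2|^2$ it is $6$, while the singular type is
infinite. The two types agree in the following cases:
\begin{enumerate}
\item[(A)] convex domains (McNeal \cite{Mcn92});
\item[(B)] certain star-shaped domains (Boas--Straube \cite{BoS92});
\item[(C)] pseudoconvex Reinhardt domains
(Fu--Isaev--Krantz \cite{FIK96});
\item[(D)] points of regular type $4$, under pseudoconvexity or
property {\bf PS} (McNeal--Mernik \cite{McM18}, D'Angelo \cite{Dan18}).
\end{enumerate}
Kamimoto \cite{Kam21} found a common explanation of (A), (C) and (D)
in terms of Newton polyhedra. The three theorems below are his, and we
keep his numbering. Our contribution concerns their proofs.

Let $F$ be a smooth germ at $0\in\C^n$ with $F(0)=0$ and Taylor series
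$\sum C_{\alpha\beta}z^\alpha\bar z^\beta$. Its {\it support} and its
{\it Newton polyhedron} are
\[
S(F)=\{\alpha+\beta:C_{\alpha\beta}\ne0\},
\qquad
{\mathcal N}_+(F)={\rm conv}\bigl(S(F)+[0,\infty)^n\bigr).
\]
Let $\rho_j(F)$ be the smallest $\xi_j$-coordinate of a point of
${\mathcal N}_+(F)$ on the $\xi_j$-axis, or $\infty$ if there is no
such point. When $r$ is written in the coordinates $(z)$, put
\[
\rho_1(M,p;(z))=\max_{1\le j\le n}\rho_j(r).
\]

\begin{theorem}\label{thm:criterion}
Assume $\Delta_1^{\reg}(M,p)<\infty$. Then
$\Delta_1(M,p)=\Delta_1^{\reg}(M,p)$ if and only if
$\Delta_1(M,p)=\rho_1(M,p;(z))$ for some coordinates $(z)$.
\end{theorem}

Such coordinates can be recognized by a condition modeled on
Kouchnirenko's \cite{Kou76}. Each $a\in\N^n$ {\it determines} the
bounded face $\kappa$ of ${\mathcal N}_+(F)$ on which
$\langle a,\cdot\rangle$ is minimal. Put
$F_\kappa=\sum_{\alpha+\beta\in\kappa}
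C_{\alpha\beta}z^\alpha\bar z^\beta$.

\begin{definition}\label{def:nd}
The germ $F$ is {\it nondegenerate} if
$F_\kappa(c_1t^{a_1},\ldots,c_nt^{a_n})\not\equiv0$, as a function of
$t\in\C$, for every bounded face $\kappa$, every $a\in\N^n$
determining $\kappa$ and every $c\in(\C^*)^n$. Coordinates are
{\it canonical} for $M$ at $p$ if a defining function is nondegenerate
in them.
\end{definition}

The main theorem of \cite{Kam21} is the following. It assumes neither
pseudoconvexity nor finite type.

\begin{theorem}\label{thm:main}
If the coordinates $(z)$ are canonical for $M$ at $p$, then
\[
\Delta_1(M,p)=\Delta_1^{\reg}(M,p)=\rho_1(M,p;(z)).
\]
\end{theorem}

The link with the earlier results is an existence theorem.

\begin{theorem}\label{thm:exist}
Canonical coordinates for $M$ at $p$ exist in each of these cases:
\begin{enumerate}
\item[(i)] $M$ is semiregular ($h$-extendible) at $p$;
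\item[(ii)] $M$ is the smooth boundary of a pseudoconvex Reinhardt
domain;
\item[(iii)] $M$ has property {\bf PS} at $p$ and
$\Delta_1^{\reg}(M,p)=4$.
\end{enumerate}
\end{theorem}

We now describe the idea of the proof of Theorem~\ref{thm:main}.
The only earlier proof known to us is the one in
\cite[Sections 6--9]{Kam21}. It gives the variable $z_j$ the weight
$\ord\gamma_j$, which is infinite if $\gamma_j\equiv0$. It therefore
sorts the curves by coordinate subspaces, builds Newton data for each
restriction of $r$, proves that nondegeneracy passes to the
restrictions, and bounds a directional Newton distance by comparing
intercepts of supporting hyperplanes. We use instead the finite weights
\[
a_j=\min\{\ord\gamma_j,\ \rho\cdot\ord\gamma+1\},
\qquad \rho=\rho_1(M,p;(z)).
\]
A variable whose weight has been cut off is still too heavy to occur
in the lowest-weight part of $r$. Hence Definition~\ref{def:nd}
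applies directly to every curve, and all four steps just listed
disappear. Theorem~\ref{thm:criterion} is not needed either.

What we retain from \cite{Kam21} is the standard leading-term
expansion: our Lemma~\ref{lem:taylor} is a variant of Lemma~7.1 there,
in which the leading coefficients may vanish. The bound by the largest
intercept has a counterpart for \L ojasiewicz exponents in Oka
\cite[Section~2]{Oka17}. Cutting off the weights is closely related to
the known device of replacing the zero components of a curve by a high
power of $t$, used in \cite[Lemma~7.6]{Kam21} and
\cite[Proposition~8]{Oka20}; here the curve is left unchanged.

Section~2 contains the preliminaries.
Theorems~\ref{thm:criterion} and \ref{thm:main} are proved in
Sections~3 and 4. The proof of the main theorem consists of
Sections~2 and 4 alone. The three cases of Theorem~\ref{thm:exist} are
treated in Sections~5--7.

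\medskip

{\it Notation and terminology.}
\begin{itemize}
\item $\N=\{1,2,\ldots\}$, $\C^*=\C\setminus\{0\}$,
$\langle a,\xi\rangle=\sum a_j\xi_j$, and $\e_j$ is the $j$-th
standard basis vector.
\item $t^a\bullet z=(t^{a_1}z_1,\ldots,t^{a_n}z_n)$.
\item The order of a smooth germ is the lowest degree in its Taylor
series. If this series is zero, the germ is {\it flat} and its order
is $\infty$. For a curve, $\ord\gamma=\min_j\ord\gamma_j$.
\item The notation $F(z)$ does not imply that $F$ is holomorphic.
A monomial is {\it pure} if it is holomorphic or antiholomorphic.
\end{itemize}

\section{Elementary properties of Newton polyhedra}

Let $F$ be a nonflat smooth germ with $F(0)=0$.

\subsection{The coordinate axes}

If a convex combination, with positive coefficients, of points of
$[0,\infty)^n$ lies on an axis, then all these points lie on that axis.
Hence
\begin{equation}\label{eq:axis}
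\rho_j(F)=\inf\{\nu\in\N:\nu\e_j\in S(F)\}=\ord F(t\e_j).
\end{equation}
The axes are regular curves, so in any coordinates
\begin{equation}\label{eq:chain}
\rho_1(M,p;(z))\le\Delta_1^{\reg}(M,p)\le\Delta_1(M,p).
\end{equation}

\subsection{Asymptotics of $F\circ\gamma$}

Given $a\in\N^n$, call $\langle a,\alpha+\beta\rangle$ the
{\it weight} of $z^\alpha\bar z^\beta$. Let
$l(a)=\min_{\xi\in S(F)}\langle a,\xi\rangle$, and let $F_a$ be the
sum of the Taylor terms of $F$ of weight $l(a)$. Thus $F_a=F_\kappa$
for the face $\kappa$ determined by $a$, and nondegeneracy means that
\begin{equation}\label{eq:nd}
F_a(t^a\bullet c)\not\equiv0
\quad\text{for all $a\in\N^n$ and $c\in(\C^*)^n$.}
\end{equation}
(Restricting to primitive $a$, as in \cite{Kam21}, gives the same
condition, since multiplying $a$ by $d$ only replaces $t$ by $t^d$.)

\begin{lemma}\label{lem:taylor}
For $a\in\N^n$ and any holomorphic germ $u:(\C,0)\to\C^n$,
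\[
F(t^a\bullet u(t))=F_a(t^a\bullet u(0))+O(|t|^{l(a)+1}).
\]
The first term on the right is a homogeneous polynomial of degree
$l(a)$ in $t,\bar t$, possibly zero. The estimate is uniform for
constant $u$ in a bounded set.
\end{lemma}

\begin{proof}
Since $t^a\bullet u(t)=O(|t|)$, we may replace $F$ by its Taylor
polynomial of degree $l(a)$. This polynomial contains all terms of
$F_a$, because degree is at most weight. The substitution turns
$z^\alpha\bar z^\beta$ into
\[
t^{\langle a,\alpha\rangle}\,\bar t^{\,\langle a,\beta\rangle}
\bigl(u(0)^\alpha\,\overline{u(0)}^{\,\beta}+O(|t|)\bigr).
\]
Summing over the finitely many monomials gives all the assertions.
\end{proof}

\section{Proof of Theorem~1.1}

The ``if'' part follows from (\ref{eq:chain}). For the converse we
straighten an extremal curve, as in \cite{Kam21}. The regular type is
a finite supremum of integers, so a regular curve $\gamma$ attains it.
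Complete $\gamma'(0)$ to a basis by vectors $v_2,\ldots,v_n$.
The map $z\mapsto\gamma(z_1)+\sum_{j\ge2}z_jv_j$ defines coordinates
in which $\gamma(t)=t\e_1$. By (\ref{eq:axis}) and (\ref{eq:chain}),
they satisfy $\rho_1(M,p;(z))=\Delta_1^{\reg}(M,p)$, which equals
$\Delta_1(M,p)$ by hypothesis. \qed

\section{Proof of Theorem~1.3}

Let $r$ be nondegenerate and put $\rho=\rho_1(M,p;(z))$.
By (\ref{eq:chain}), it suffices to assume $\rho<\infty$ and to prove
$\ord(r\circ\gamma)\le\rho m$ for each $\gamma\in\Gamma$, where
$m=\ord\gamma$. Set
\[
a_j=\min\{\ord\gamma_j,\ \rho m+1\}\qquad(j=1,\ldots,n),
\]
so that $\gamma(t)=t^a\bullet u(t)$ with $u$ holomorphic.
Choose $k$ with $\ord\gamma_k=m$. Then $a_k=m$, and
$\rho_k(r)\e_k\in S(r)$ by (\ref{eq:axis}). Therefore
\[
l(a)\le\rho_k(r)\,m\le\rho m.
\]
If $u_j(0)=0$, then $a_j=\rho m+1>l(a)$, so neither $z_j$ nor
$\bar z_j$ occurs in $r_a$. Thus, if $c\in(\C^*)^n$ is obtained from
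$u(0)$ by changing its zero entries to $1$, Lemma~\ref{lem:taylor}
reads
\[
r(\gamma(t))=r_a(t^a\bullet c)+O(|t|^{l(a)+1}).
\]
The first term is homogeneous of degree $l(a)$, and it is not zero by
(\ref{eq:nd}). Hence $\ord(r\circ\gamma)=l(a)\le\rho m$. \qed

\section{The semiregular ($h$-extendible) case}

Parts (i) and (iii) of Theorem~\ref{thm:exist} both follow from a test
for nondegeneracy which involves only one weight vector.

\begin{lemma}\label{lem:one}
Let $F$ be as in Section~2. Suppose that, for some $b\in\N^n$,
\[
F_b(t^b\bullet c)\not\equiv0
\quad\text{for all $c\in\C^n\setminus\{0\}$.}
\]
Then $F$ is nondegenerate.
\end{lemma}

\begin{proof}
Put $L=l(b)$. Taking $c=\e_j$ shows that $(L/b_j)\e_j\in S(F)$ for
every $j$. Given $a\in\N^n$, let $\lambda=\min_j a_j/b_j$ and
$J=\{j:a_j=\lambda b_j\}$. For $\xi\in S(F)$ we have
\[
\langle a,\xi\rangle\ge\lambda\langle b,\xi\rangle\ge\lambda L.
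\]
Equality holds throughout exactly when $\xi_j=0$ for $j\notin J$ and
$\langle b,\xi\rangle=L$. This happens for $\xi=(L/b_k)\e_k$ with
$k\in J$. Hence $F_a(z)=F_b(z_J)$, where $z_J$ is $z$ with the entries
outside $J$ set to zero. Fix $k\in J$, and put $t=\tau^{b_k}$,
$s=\tau^{a_k}$. For $c\in(\C^*)^n$ we get
$F_a(t^a\bullet c)=F_b(s^b\bullet c_J)$, which does not vanish
identically in $\tau$ because $c_J\ne0$.
\end{proof}

In the rest of the paper $M$ lies in $\C^{n+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:exist} (i)]
Like \cite{Kam21}, we start from the following description, due to
Diederich--Herbort \cite[Theorem~1.9]{DiH94} and Yu \cite{Yu94}.
At a semiregular point there are coordinates $(z,w)\in\C^n\times\C$,
integers $m_1,\ldots,m_n\ge2$ and a defining function $r$ with Taylor
series
\[
\re w+P(z)+(\text{terms of weight}>1).
\]
Here $z_j$ has weight $1/m_j$, $w$ has weight $1$, all terms of the
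real polynomial $P$ have weight $1$, and the model
$\{\re w+P(z)=0\}$ has finite singular type at $0$.

Let $b\in\N^{n+1}$ be a multiple of $(1/m_1,\ldots,1/m_n,1)$. Then
$r_b=\re w+P(z)$. The model contains no nonconstant holomorphic curve
through $0$, so Lemma~\ref{lem:one} applies to $r$.
\end{proof}

\section{The case of Reinhardt domains}

We prove Theorem~\ref{thm:exist} (ii), treating all boundary points
together, whether of finite or infinite type. Logarithmic coordinates
are used as in \cite{FIK96}, \cite{Kam21}. The idea of adapting a basis
to the vanishing orders of a convex function goes back to Schulz
\cite{Sch91}; see also Yu \cite{Yu92}.

\subsection{Construction of the coordinates}

Let $Z$ denote the original coordinates of the Reinhardt domain
$\Omega$. Near $p$, replace $Z_j$ by $\log(Z_j/p_j)$ whenever
$p_j\ne0$, and call the remaining coordinates $\zeta_1,\ldots,\zeta_m$.
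The signed distance to $\partial\Omega$ depends only on the real parts
of the logarithms and on the $|\zeta_j|$. Its differential at $p$ is
therefore a nonzero linear form in these real parts. A linear change
of the logarithms with real coefficients and the implicit function
theorem give coordinates $(z,\zeta,w)\in\C^k\times\C^m\times\C$ in
which $\Omega$ is locally $\{r<0\}$, with
\[
r=\re w+F(z,\zeta),\qquad F(z,\zeta)=f(\re z,\zeta).
\]
Here $f(0)=0$, $df(0)=0$, and $f$ is invariant under rotation of each
$\zeta_j$. Either $k$ or $m$ may be zero.

Pseudoconvexity says that $F$ is plurisubharmonic. Any smooth
plurisubharmonic function $h(\re z,\zeta)$ with this rotation
invariance has two standard properties:
\begin{enumerate}
\item[(a)] $h$ is nondecreasing in each $|\zeta_j|$;
\item[(b)] $h(x,0)$ is convex in $x$, and $h(x,e^\sigma)$ is convex in
the real variables $(x,\sigma)$, where
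$e^\sigma=(e^{\sigma_1},\ldots,e^{\sigma_m})$.
\end{enumerate}
The first is the maximum principle. The second holds because a
plurisubharmonic function of the real parts alone is convex.
In particular, $f(x,\zeta)\ge f(x,0)\ge0$.

For $q\in\N$ let
\[
V_q=\{v\in\R^k: f(sv,0)=O(|s|^q)\text{ as $s\to0$ in $\R$}\}.
\]
Since $0\le 2f(s(v+v'),0)\le f(2sv,0)+f(2sv',0)$, these sets form a
decreasing chain of linear subspaces. After a linear change of $z$
with real coefficients, each $V_q$ is spanned by standard basis
vectors. We show that the resulting coordinates are canonical.

\subsection{Nondegeneracy}

For any weights, the lowest-weight part of $r$ is $\re w$,
$\re w+F_a$ or $F_a$, where $a$ lists the weights of $(z,\zeta)$.
If $F$ is flat, only $\re w$ occurs and (\ref{eq:nd}) is clear.
Otherwise let $l=l(a)$ be the lowest weight in $F$.
By Lemma~\ref{lem:taylor}, $F_a$ is the locally uniform limit of
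$s^{-l}F(s^a\bullet(z,\zeta))$ as $s\downarrow0$. Thus
$F_a=g(\re z,\zeta)$, where $g$ is a nonzero, nonnegative, rotation
invariant polynomial which satisfies (a) and (b) globally, and
$g(0)=0$.

On each curve in (\ref{eq:nd}), $\re w$ takes positive values, which
settles the cases $\re w$ and $\re w+F_a$. Each such curve also
contains a point where all $\re z_j$ and all $\zeta_j$ are nonzero.
So it suffices to prove that
\[
g>0\quad\text{on }(\R\setminus\{0\})^k\times(\C^*)^m.
\]

Suppose that $g(x^0,\zeta^0)=0$ at a point of this set. By (a), the
polynomial $g(x^0,\cdot)$ vanishes on a polydisc, hence identically.
By (b), with ${\bf 1}=(1,\ldots,1)$,
\[
0\le 2g(x,e^\sigma)\le g(2x-x^0,{\bf 1})+g(x^0,e^{2\sigma})
=g(2x-x^0,{\bf 1}).
\]
Each polynomial $g(x,\cdot)$ is therefore bounded, and so $g=g(x)$ is
independent of $\zeta$. Its zero set $E\subset\R^k$ is convex and
contains $0$ and $x^0$. Since $g$ is a polynomial, $E$ contains the
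whole line through any two of its points. Thus $E$ is a linear
subspace.

Let $W_d\subset\R^k$ be the span of the $\e_j$ with $a_j=d$, and write
$x^0=\sum_d v_d$ with $v_d\in W_d$. By weighted homogeneity,
$\sum_d s^dv_d\in E$ for all $s>0$, so every $v_d$ lies in $E$.
For $v\in W_d$, Lemma~\ref{lem:taylor} gives
$f(s^dv,0)=s^lg(v)+O(s^{l+1})$ as $s\downarrow0$. Consequently
\[
E\cap W_d=V_{\lfloor l/d\rfloor+1}\cap W_d.
\]
This subspace is spanned by standard basis vectors and contains $v_d$,
all of whose coordinates in $W_d$ are nonzero. It is therefore all of
$W_d$. Hence $E=\R^k$ and $g\equiv0$, a contradiction. \qed

\section{The case where the regular type is $4$}

For any $N$ one can choose coordinates $(z,w)$ such that
$r=\re w+O(|(z,w)|^2)$ and $F(z)=r(z,0)$ has no pure terms of degree
at most $N$. Property {\bf PS} (\cite{Dan18},
\cite[Definition~11.6]{Kam21}) provides such coordinates, for all
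large $N$, with the following feature: whenever $F\circ\gamma$ has
finite order, this order is an even number $2\nu$ and the coefficient
of $|t|^{2\nu}$ is positive. We need this only for lines and for
orders at most $3$. The weights $1,2,4$ used below also appear in
\cite[Section~14]{Kam21}; for the pseudoconvex case see Zaitsev
\cite{Zai17}.

\begin{proof}[Proof of Theorem~\ref{thm:exist} (iii)]
The quadratic part of $F$ is a Hermitian form, and it is nonnegative
by {\bf PS}. After a linear change of $z$, it equals $|z''|^2$, where
$z=(z',z'')$ and $z''$ may be absent. On every line through $0$ in
$\{z''=0\}$, the order of $F$ is at least $3$, hence at least $4$ by
{\bf PS}. Thus $F(z',0)$ has no cubic terms.

Let $b$ give the weights $1,2,4$ to $z',z'',w$ respectively.
By the preceding paragraph, $r$ has no terms of weight less than $4$.
So $l(b)=4$ and $r_b(0,z'',w)=\re w+|z''|^2$.

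Take $c=(c',c'',c_0)\ne0$. If $c'=0$, then
\[
r_b(t^b\bullet c)=\re(c_0t^4)+|c''|^2|t|^4\not\equiv0.
\]
If $c'\ne0$, the curve $t^b\bullet c$ is regular, so
$\ord r(t^b\bullet c)\le4$, and Lemma~\ref{lem:taylor} again gives
$r_b(t^b\bullet c)\not\equiv0$. By Lemma~\ref{lem:one}, $r$ is
nondegenerate.
\end{proof}

\end{document}
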